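# Constructing strongly equivalent nonisomorphic models for theories with dop: the complexity of isomorphism

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $T$ be stable with dop, let $\kappa\ge\kappa(T)$ be regular, and let $\lambda=\lambda^{<\lambda}$ satisfy $\lambda>\kappa$ and $\lambda\ge\lambda(T)$. We show that every $\Sigma^1_1$ equivalence relation on $2^\lambda$ is continuously reducible to isomorphism of $F^a_\kappa$-saturated models of $T$ of power $\lambda$. The models can all be made strongly equivalent to one fixed model. This strengthens the main theorem of [HS].

## 1. Introduction and basic definitions

A class of models is far from classifiable if long Ehrenfeucht–Fraïssé games fail to separate its nonisomorphic members. One can then ask how complicated isomorphism remains among the models which such a game does not separate. We show that for theories with dop it is as complicated as possible (see Definitions 1.3 and 1.4).

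**1.1 Theorem.** *Let $T$ be a complete stable theory with dop. Assume $\kappa=\mathrm{cf}(\kappa)\ge\kappa(T)$, $\lambda=\lambda^{<\lambda}>\kappa$ and $\lambda\ge\lambda(T)$. Then $T$ has an $F^a_\kappa$-saturated model $M^*$ of power $\lambda$ with the following property. For every $\lambda^+,\lambda$-tree $t$ and every $\Sigma^1_1$ equivalence relation $E$ on $2^\lambda$, there is a continuous map $x\mapsto M_x$ from $2^\lambda$ to the $F^a_\kappa$-saturated models of $T$ with universe $\lambda$ such that for all $x,y$*
$$M_x\equiv^\lambda_t M^*\qquad\text{and}\qquad M_x\cong M_y\iff x\,E\,y .$$

Hyttinen and Shelah [HS] found a model which has, for each $t$, a $t$-equivalent nonisomorphic companion. They also noted that one gets $\lambda^+$ pairwise $t$-equivalent nonisomorphic models. Countable superstable theories had been treated in [HT], with $\kappa=\omega$. The additional hypotheses in [HS] are
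$$\kappa=\lambda(T)+\kappa^{<\kappa(T)}\ge\omega_1,\qquad\lambda>\kappa^+,\qquad \xi^\kappa<\lambda\ \text{ for all }\xi<\lambda .$$
Theorem 1.1 removes all three, and when $E$ is equality it gives $2^\lambda$ models.

For $\lambda=\lambda^{<\lambda}$, the two inequalities on $\lambda$ that remain are necessary. If $\lambda\le\kappa$, the models in question are saturated, hence isomorphic. If $\lambda>\kappa$ and one such model exists, then there are at most $\lambda$ strong types over each set of power $<\kappa$, so $T$ is $\lambda$-stable.

Taking $\kappa=\omega$ or $\kappa=\omega_1$ gives the following.

**1.2 Corollary.** *Let $T$ be countable, complete and stable with dop, and let $\lambda=\lambda^{<\lambda}>\omega$. If $T$ is superstable or $\lambda>\omega_1$, then isomorphism of models of $T$ of power $\lambda$ is a complete $\Sigma^1_1$ equivalence relation under continuous reductions.*

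Under the hypotheses of [HT] or [HS] this relation is not $\Delta^1_1$, by [FHK]. Completeness of isomorphism relations was known, for suitable $\lambda$, in $L$ and in forcing extensions ([HK], [HKM], [FMR], [Mo]). We know of no earlier ZFC proof of the conclusion of 1.2, even for isomorphism of graphs.

In ZFC, Moreno [Mo] reduced classifiable theories to nonclassifiable ones when $\lambda=\mu^+=2^\mu$ and $2^{2^\omega}\le\mu=\mu^{\omega_1}$; see [FM] for inaccessible $\lambda$. For the theories in 1.2 these restrictions disappear. The corollary also answers positively the question in [Mo] whether equality modulo the nonstationary ideal on cofinality $\omega$ reduces to isomorphism for every superstable theory with dop.

As in [Sh, X] and [HS], we code a graph into dimensions and take a primary model. Laskowski and Shelah [LS] used such a coding to prove Borel completeness for $\omega$-stable theories with eni-dop. In [HS] a long branch is recovered by a $\Delta$-system argument, which needs the extra cardinal arithmetic. We recover the whole coded structure instead. An isomorphism of the models yields a back-and-forth relation between the graphs whose fibres have power $<\kappa$, and our graphs are chosen so that such a relation yields an isomorphism of the coded structures.

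Shelah and Väisänen [SV] coded $\Sigma^1_1$ equivalence relations into isomorphism of strongly equivalent structures, for inaccessible $\lambda$ and with infinitary relations. Our Lemma 2.4 uses Shelah's device of coding by an inverse system of groups, cf. [Sh2].

**1.3 Definition.** (i) A *$\lambda^+,\lambda$-tree* is a rooted tree with no chain of length $\lambda$, in which every node has at most $\lambda$ immediate successors and nodes of limit height are determined by their predecessors.

(ii) In each round of $G^\theta_t(X,Y)$, player $\forall$ picks a node of $t$ above his earlier nodes, and fewer than $\theta$ elements of one of the structures. Player $\exists$ matches these with elements of the other structure, so that all the pairs chosen so far form a partial isomorphism. A player who cannot move loses. We write $X\equiv^\theta_tY$ if $\exists$ has a winning strategy.

(iii) Consider the triples $(x,\beta,\gamma)$ with $x\in t$ and $\gamma<\beta<\lambda$. Put $(x,\beta,\gamma)<(x',\beta',\gamma')$ if $x<x'$, or if $x=x'$, $\beta=\beta'$ and $\gamma<\gamma'$. Let $t^*$ be the tree of strictly increasing sequences of triples.

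If $\lambda^{<\lambda}=\lambda$ and $t$ is a $\lambda^+,\lambda$-tree, then $|t|\le\lambda$, and $t^*$ is again a $\lambda^+,\lambda$-tree.

**1.4 Definition.** Basic open subsets of $2^\lambda$ and $\lambda^\lambda$ prescribe fewer than $\lambda$ values. Basic open sets of structures with universe $\lambda$ prescribe fewer than $\lambda$ atomic facts. A binary relation on $2^\lambda$ is $\Sigma^1_1$ if it is the projection of a closed subset of $2^\lambda\times2^\lambda\times\lambda^\lambda$.

We work in the monster model of a stable $T$, and $\kappa\ge\kappa(T)$ is regular. *Small* means of power $<\kappa$. Algebraic closure includes imaginaries. Parallel stationary types are identified, and such a type is *based on* $B$ if it is parallel to a strong type over $B$. We write $p\perp B$ if $p$ is orthogonal to all types based on $B$.

A tuple $z$ is *isolated over $C$ by $B$* if $B\subseteq C$ is small and $\mathrm{stp}(z/B)\vdash\mathrm{stp}(z/C)$. Equivalently, every realization of $\mathrm{stp}(z/B)$ is independent from $C$ over $B$. This is $F^a_\kappa$-isolation, and "constructible" and "primary" refer to it. A model is $F^a_\kappa$-saturated if it realizes all strong types over its small subsets.

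We use the forking calculus and the following standard facts.

**1.5 Theorem.** ([Sh, III, IV, V §1, X §1]; for (ii) and (iii) see also [Pi, Ch. 1].)

(i) *If $z$ is small, then $z\downarrow_BC$ for some small $B\subseteq C$. Hence a Morley sequence over $D$ becomes one over $DC$ after deleting fewer than $\kappa$ members if $C$ is small, and at most $\kappa$ members if $|C|\le\kappa$.*

(ii) *If $p$ is based on $B$, $p\perp C$ and $B\downarrow_CD$, then $p\perp CD$.*

(iii) *If $q_0\not\perp q_1$ are based on $C$ and $J$ is an infinite Morley sequence of $q_0$ over $C$, then some Morley sequence of $q_1$ over $C$ forks with $J$ over $C$.*

(iv) *Every strong type over a small subset of $C$ has a realization isolated over $C$. Primary models exist over all sets, and an elementary bijection between two sets extends to an isomorphism of their primary models. Small tuples from a set constructible over $C$ are isolated over $C$.*

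**1.6 Lemma.** *Let $q$ be based on a small $D\subseteq C$, and let $C$ contain a Morley sequence of $q$ over $D$ of length $\kappa$. If $z$ is isolated over $C$ by $B$, and $J$ is a Morley sequence of $q$ over $C$, then $z$ is isolated over $CJ$ by $B$.*

**Proof.** Otherwise some realization of $\mathrm{stp}(z/B)$ forks with $B'J_0$ over $B$, where $J_0\subseteq J$ is finite and $B'$ is small with $BD\subseteq B'\subseteq C$. By 1.5(i), $\mathrm{stp}(J_0/B')$ is realized in $C$. Conjugating over $\mathrm{acl}(B')$ gives a realization of $\mathrm{stp}(z/B)$ which forks with $C$ over $B$, a contradiction. $\square$

## 2. Construction

From now on $T$, $\kappa$ and $\lambda$ are as in Theorem 1.1. The first lemma is a version of [Sh, X 2.4].

**2.1 Lemma.** *There are small $A,b,c,d$ and a nonalgebraic type $p$ of a finite tuple, based on $Abcd$, with the following properties.*

(i) *$b\downarrow_Ac$, $p\perp Ab$ and $p\perp Ac$.*

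(ii) *Suppose $A\subseteq B_0\subseteq B_1\cap B_2$, $b\subseteq B_1$, $c\subseteq B_2$, $B_1\downarrow_{B_0}B_2$ and $bc\downarrow_AB_0$. Then $d$ is isolated over $B_1B_2$ by $Abc$.*

(iii) *If $b\downarrow_AYc$ or $c\downarrow_AYb$, then $d\downarrow_{Abc}Y$ and $p\perp Y$.*

**Proof.** It suffices to treat the least regular $\kappa\ge\kappa(T)$. By dop ([Sh, X 2.1, 2.2]) there are $F^a_\kappa$-saturated models $M_0\subseteq M_1,M_2$ with $M_1\downarrow_{M_0}M_2$, a primary model $M_3$ over $M_1M_2$, and a nonalgebraic type $p$ over $M_3$ orthogonal to $M_1$ and to $M_2$. Choose a small $d\subseteq M_3$ on which $p$ is based. Choose small $b\subseteq M_1$ and $c\subseteq M_2$ such that $d$ is isolated over $M_1M_2$ by $bc$. Choose a small $A\subseteq M_0$ with $bc\downarrow_AM_0$. Then (i) holds.

For (ii) we use the following observation. If $N$ is $F^a_\kappa$-saturated, $z,C,D$ are small, $D\subseteq N$ and $z\downarrow_DC$, then $N$ realizes $\mathrm{stp}(z/DC)$. Indeed, take a small $D'$ with $D\subseteq D'\subseteq N$ and $C\downarrow_{D'}N$, and realize in $N$ the nonforking extension of $\mathrm{stp}(z/D)$ to $D'$.

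Let $b'\subseteq B_1$ and $c'\subseteq B_2$ be finite. Shrink $B_0$ to a small set containing $A$ with $bb'\downarrow_{B_0}cc'$. By the observation we can successively move $B_0$ into $M_0$ over $\mathrm{acl}(Abc)$, then $b'$ into $M_1$ over $\mathrm{acl}(B_0bc)$, and then $c'$ into $M_2$ over $\mathrm{acl}(B_0bb'c)$. So every realization of $\mathrm{stp}(d/Abc)$ is independent from $b'c'$ over $Abc$.

For (iii), assume $b\downarrow_AYc$; the other case is symmetric. By (ii), applied to $A$, $Ab$ and $AcY$, we have $d\downarrow_{Abc}Y$. So $bd\downarrow_{Ac}Y$, and 1.5(ii) gives $p\perp Y$. $\square$

We now attach models to bipartite graphs. Let $V_0$ and $V_1$ be disjoint infinite sets, whose members we call *left* and *right* vertices. Let $I$ be a Morley sequence of $p$ over $Abcd$ of length $\kappa^+$. First choose a Morley sequence $(a_sd_sI_s)_{s\in V_1}$ in $\mathrm{stp}(cdI/Ab)$. Then choose a Morley sequence of *rows*
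$$\big(a_r,(d_{rs}I_{rs})_{s\in V_1}\big),\qquad r\in V_0,$$
in the strong type of $\big(b,(d_sI_s)_{s\in V_1}\big)$ over $A(a_s)_{s\in V_1}$. Let $p_{rs}$ be the average type of $I_{rs}$. Then $(A,a_r,a_s,d_{rs},p_{rs})$ is conjugate to $(A,b,c,d,p)$, so 2.1 applies to it. From now on the order of the subscripts $r,s$ is immaterial.

Morley sequences are indiscernible sets, and the type of a Morley sequence over a set is determined by the type of its first member. So permutations of $V_0$ and of $V_1$ preserve the type of this array over $A$. Hence every side-preserving partial injection $\pi$ of vertices induces an elementary map $\hat\pi$ on the subarray over $\mathrm{dom}(\pi)$.

Let $G$ be a bipartite graph whose sides are contained in $V_0$ and $V_1$. Its *skeleton* $S(G)$ consists of the following *blocks*, each with specified *parents*:

- $A$, with no parents;
- $a_r$ for each vertex $r$ of $G$, with parent $A$;
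- $d_{rs}$ for each edge $rs$, with parents $A,a_r,a_s$;
- each member of $I_{rs}$ for each edge $rs$, with parents $A,a_r,a_s,d_{rs}$.

We well-order the blocks: first $A$, then the $a_r$, and then, edge by edge, $d_e$ followed by $I_e$. Given a construction $(m_j)_j$ over $S(G)$, we append the $m_j$ as further blocks. The parents of $m_j$ are a small set of earlier blocks by which it is isolated over all the earlier blocks.

*Every block is independent from the earlier blocks over its parents.* Indeed, the $a_r$, $r\in V_0\cup V_1$, are independent over $A$. Moreover $d_{rs}I_{rs}$ is independent over $Aa_ra_s$ from the right vertices together with the rest of its row, and hence, by the independence of the rows, from the rest of the array.

A set of blocks is *closed* if it contains $A$ and the parents of all its members. We identify it with the union of its blocks, but intersections are always taken as sets of blocks. Since $\kappa$ is regular, every small set of elements lies in a small closed set.

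**2.2 Lemma.** *Let $U$ and $V$ be closed, and let $S=S(G)$.*

(i) *$U\downarrow_{U\cap V}V$.*

(ii) *If a block $z\notin U$ is some $d_e$ or $m_j$, and its parents are in $U$, then $z$ is isolated over $U$ by its parents.*

(iii) *$\mathrm{stp}(U/U\cap S)\vdash\mathrm{stp}(U/S)$.*

**Proof.** (i) follows by induction along the blocks, using the independence just noted, transitivity and finite character.

(ii) First, $z$ is isolated by its parents over the part of $U$ which lies in $S$ or precedes $z$. For $m_j$ this holds by definition. For $d_{rs}$, apply (i) and 2.1(ii), where $B_1$ consists of the blocks of $S$ not involving $s$, $B_2$ consists of those not involving $r$, and $B_0=B_1\cap B_2$.

Now add the remaining blocks $m_k$ of $U$ in order. Suppose the claim holds over the current set $C$, and let $z'$ realize $\mathrm{stp}(z/C)$. Take an automorphism $\sigma$ over $\mathrm{acl}(C)$ with $\sigma(z')=z$. The next block $m_k$ is isolated over $Cz$ by a subset of $C$, so $\sigma(m_k)\downarrow_Cz$. Thus $z'\downarrow_Cm_k$, as required.

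(iii) Let $U_j$ be the part of $U$ preceding $m_j$. Assume the claim for $U_j$, let $m_j\in U$, and let $\sigma$ be an automorphism over $\mathrm{acl}(U\cap S)$. By the assumption and stationarity, some automorphism $\tau$ over $\mathrm{acl}(S)$ agrees with $\sigma$ on $\mathrm{acl}(U_j)$. Then $\tau^{-1}\sigma(m_j)$ realizes $\mathrm{stp}(m_j/U_j)$, and hence $\mathrm{stp}(m_j/SU_j)$. This proves the claim for $U_jm_j$. Limit steps are immediate. $\square$

Next we attach graphs to structures. Fix a finite relational vocabulary. Assign distinct ordinals below $\lambda^+$, called *ranks*, to the pairs $(\sigma,i)$ with $\sigma:\kappa\to\kappa$ and $i<2$, and to the quantifier-free types, with equality, of $\kappa$-sequences. Do this so that the ranks $\rho(\sigma,0)$ come first, the ranks $\rho(\sigma,1)$ next, and the ranks of types last.

For a structure $X$ define a graph $\Gamma(X)$ as follows. Each $\nu\in X^\kappa$ is a vertex, with the rank of its type. For each $\nu$ and each $\sigma:\kappa\to\kappa$ add a path
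$$\nu,\quad(\nu,\sigma,0),\quad(\nu,\sigma,1),\quad\nu\circ\sigma,\tag{1}$$
whose two new vertices have ranks $\rho(\sigma,0)$ and $\rho(\sigma,1)$. Finally, for each vertex $w$ defined so far, add all finite sequences
$$(w,(\gamma_1,i_1),\dots,(\gamma_n,i_n)),\qquad n\ge1,\quad\rho(w)>\gamma_1>\dots>\gamma_n,\quad i_k<\kappa .$$
Such a vertex has rank $\gamma_n$ and is joined to the vertex obtained by deleting its last pair. The following are clear from the definition.

- **(Γ1)** $\Gamma(X)$ is connected, and adjacent vertices have different ranks.
- **(Γ2)** Each vertex has at least $\kappa$ neighbours of every smaller rank.
- **(Γ3)** The vertices $(\nu,\sigma,0)$ have two neighbours of larger rank. All other vertices have at most one.

The bipartite graph $G(X)$ has left vertices $(x,i)$ and right vertices $(\varepsilon,i)$, where $x$ is a vertex of $\Gamma(X)$, $\varepsilon$ is an edge of $\Gamma(X)$, and $i<\kappa^+$. Put
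$$P_x=\{x\}\times\kappa^+,\qquad Q_x=\{\varepsilon:x\in\varepsilon\}\times\kappa^+ .$$
For each $x$ join all of $P_x$ to all of $Q_x$. There are no other edges.

Let $V_0$ and $V_1$ consist of the left and right vertices of all the graphs $G(X)$, for $X$ with universe $\lambda$. They have power $\lambda$, because $\lambda^\kappa=\lambda$. Write $S(X)=S(G(X))$, and let $M(X)$ be primary over $S(X)$.

**2.3 Theorem.** *Let $X$ and $Y$ range over the structures with universe $\lambda$.*

(i) *If $t$ is a $\lambda^+,\lambda$-tree and $X\equiv^2_{t^*}Y$, then $M(X)\equiv^\lambda_tM(Y)$.*

(ii) *$M(X)\cong M(Y)$ if and only if $X\cong Y$.*

(iii) *There is a continuous map taking $X$ to a copy of $M(X)$ with universe $\lambda$.*

The three parts are proved in Chapters 3, 4 and 5. To deduce Theorem 1.1 we need two results which do not involve $T$.

**2.4 Lemma.** *For every $\Sigma^1_1$ equivalence relation $E$ on $2^\lambda$ there is a continuous map $x\mapsto Z_x$, to structures on $\lambda$ with one binary and one ternary relation, such that $Z_x\cong Z_y$ if and only if $xEy$.*

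**Proof.** Let $E$ be the projection of the closed set $C$. For $\alpha<\lambda$ let $F_\alpha$ be the vector space over the two-element field whose basis consists of the restrictions to $\alpha$ of the triples in $C$. Let $H_\alpha$ be the space with basis $\{[u]:u\in2^\alpha\}$. Restriction induces linear maps $\pi_{\beta\alpha}:F_\beta\to F_\alpha$ for $\alpha<\beta$. Define linear maps $\varphi_\alpha:F_\alpha\to H_\alpha$ on the basis by $\varphi_\alpha(u,v,w)=[u]+[v]$.

On the disjoint union of the $F_\alpha$ consider the sets $F_\alpha$, the translations of each $F_\alpha$, the maps $\pi_{\beta\alpha}$, and the sets
$$\{g\in F_\alpha:\varphi_\alpha(g)+[x{\restriction}\alpha]=h\},\qquad h\in H_\alpha .$$
List these as binary relations $R_i$, $i<\lambda$, with an indexing independent of $x$. Form $Z_x$ by adding a disjoint copy of $(\lambda,<)$ and replacing the $R_i$ by the ternary relation $\{(i,g,g'):R_i(g,g')\}$. The universe is a fixed set of power $\lambda$. Each atomic fact depends on a bounded part of $x$, so the map is continuous.

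An isomorphism $Z_x\to Z_y$ fixes the copy of $\lambda$ pointwise. So it commutes with translations, and acts on $F_\alpha$ as translation by some $g_\alpha$. Hence $Z_x\cong Z_y$ if and only if there are $g_\alpha\in F_\alpha$ with
$$\pi_{\beta\alpha}(g_\beta)=g_\alpha,\qquad\varphi_\alpha(g_\alpha)=[x{\restriction}\alpha]+[y{\restriction}\alpha]\qquad(\alpha<\beta<\lambda).$$
If $xEy$, the restrictions of a triple $(x,y,z)\in C$ are such elements.

Conversely, suppose the $g_\alpha$ are given. The finite sizes of their supports are nondecreasing. As $\mathrm{cf}(\lambda)>\omega$, they are eventually constant, and from then on restriction is a bijection between the supports. Since $C$ is closed, there are finitely many $(x_i,y_i,z_i)\in C$ whose restrictions sum to $g_\alpha$ for all large $\alpha$. Taking $\alpha$ large enough to separate the distinct functions among $x,y,x_i,y_i$, we get the formal identity
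$$[x]+[y]=\sum_i([x_i]+[y_i]).$$
On the right, the coefficients of the members of the $E$-class of $x$ add up to $0$. So $y$ belongs to this class. $\square$

**2.5 Theorem.** ([HT]; see also [HS, Theorem 2.2].) *If $\lambda=\lambda^{<\lambda}>\omega$, there is a structure $\eta$ of power $\lambda$, with one binary relation, such that for every $\lambda^+,\lambda$-tree $t$ some structure $\xi$ of power $\lambda$ satisfies $\eta\equiv^2_t\xi$ and $\eta\not\cong\xi$.*

**Proof of Theorem 1.1 from Theorem 2.3.** Given $t$, choose $\xi$ for $t^*$ by 2.5, and let $Z_x$ be as in 2.4. Build a structure $X_x$ from a base set $\lambda$, marked by a predicate. For each of the two symbols $R$ and each tuple $\bar\alpha$ of its arity, add a disjoint copy of $\eta$ if $Z_x\models R(\bar\alpha)$, and of $\xi$ otherwise. One binary relation carries the structure of all the copies. For each $R$, a further relation joins each $\bar\alpha$ to the points of its copy. Let $X^*$ be built in the same way with $\eta$ everywhere. It depends on neither $t$ nor $E$.

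All these structures can be given the universe $\lambda$ so that $x\mapsto X_x$ is continuous. Since $\eta\not\cong\xi$, we have $X_x\cong X_y$ if and only if $Z_x\cong Z_y$. Also $X_x\equiv^2_{t^*}X^*$, because $\exists$ can use the identity on the base and play separately in each copy. Let $M^*=M(X^*)$, and let $M_x$ be the copy of $M(X_x)$ given by 2.3(iii). $\square$

## 3. Equivalence

In this chapter we prove 2.3(i). The argument adapts Ressayre's proof of the uniqueness of constructible models. Player $\exists$ privately runs a play of $G^2_{t^*}(X,Y)$, making the moves of $\forall$ herself and answering them by her winning strategy. Let $g$ denote the current partial isomorphism of this auxiliary play.

If $\emptyset\ne X_0\subseteq X$, then $G(X_0)$ is an induced subgraph of $G(X)$. Each block of $S(X)$ lies in $S(X_0)$ for some $X_0$ of power at most $\kappa$. A nonempty $g$ induces an isomorphism $\pi_g:G(\mathrm{dom}\,g)\to G(\mathrm{ran}\,g)$. Since isolation involves strong types, we must extend the maps $\hat\pi_g$ coherently to algebraic closures.

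**3.1 Lemma.** *Let $\pi\subseteq\pi'$ be side-preserving partial injections, with $\mathrm{dom}(\pi)$ infinite on both sides. If $h\supseteq\hat\pi$ is an elementary map on $\mathrm{acl}(\mathrm{dom}\,\hat\pi)$, then $h\cup\hat\pi'$ is elementary.*

**Proof.** Let $z\subseteq\mathrm{dom}(h)$ and $w\subseteq\mathrm{dom}(\hat\pi')$ be finite. Choose finite sets of vertices $V\subseteq\mathrm{dom}(\pi)$ and $V'\subseteq\mathrm{dom}(\pi')\setminus\mathrm{dom}(\pi)$ such that $z$ is algebraic over the subarray $B$ on $V$, and $w$ lies in the subarray on $V\cup V'$. Replacing $V'$ by fresh vertices of $\mathrm{dom}(\pi)$ turns $w$ into a tuple $w'$.

Disjoint copies of $V'$ give an infinite indiscernible set over $B$, so $\mathrm{stp}(w/B)=\mathrm{stp}(w'/B)$. Likewise $\hat\pi'(w)$ and $\hat\pi(w')$ have the same strong type over $\hat\pi(B)$. Hence
$$wz\equiv w'z\equiv\hat\pi(w')h(z)\equiv\hat\pi'(w)h(z).\qquad\square$$

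So, as $g$ grows, $\exists$ can maintain a growing elementary extension of $\hat\pi_g$ to $\mathrm{acl}(\mathrm{dom}\,\hat\pi_g)$. At a limit stage she applies 3.1 with $\pi$ the union of the earlier maps $\pi_g$. Let $h$ denote the restriction of the current extension to $\mathrm{acl}(S(\mathrm{dom}\,g))$.

Call a closed set $U\subseteq M(X)$ *covered* if $U\cap S(X)\subseteq S(\mathrm{dom}\,g)$. Define this similarly in $M(Y)$, with $\mathrm{ran}\,g$. For a partial map $f$ from $M(X)$ to $M(Y)$, Lemma 2.2(iii) gives:

$(*)$ *If $f\cup h$ is elementary, and the domain or the range of $f$ is a covered closed set, then $f\cup h$ remains elementary at all later stages.*

Call $f$ *good* if $f\cup h$ is elementary and both its domain and its range are covered closed sets. By $(*)$, good maps stay good, and unions of increasing chains of good maps are good.

**3.2 Lemma.** *Let $f:U\to V$ be good and let $a\in M(X)$. Using $\kappa\cdot\omega$ auxiliary rounds, $\exists$ can extend $f$ to a good map with $a$ in its domain. The same holds for $a\in M(Y)$ and the range.*

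**Proof.** We build $f=f_0\subseteq f_1\subseteq\cdots$ with $f_n\setminus f$ small and $f_n\cup h$ elementary. For even $n$ the range of $f_n$ will be closed and covered, and for odd $n$ the domain will be.

Let $n$ be even and write $\mathrm{dom}(f_n)=Uz$ with $z$ small. Add a small set $w$ of blocks to $U$ so that $Uw$ is closed and contains $z$, $a$ and the blocks chosen earlier on this side. By 2.2(ii), $M(X)$ is constructible over $S(X)U$. So $wz$ is isolated over $S(X)U$ by some $B$, and then $w$ is isolated over $S(X)Uz$ by $Bz$.

In $\kappa$ auxiliary rounds $\exists$ arranges that $Uw$ is covered and that $B\subseteq S(\mathrm{dom}\,g)U$. By $(*)$, $f_n\cup h$ is still elementary. Extend it to an automorphism $F$, and let $w'\subseteq M(Y)$ realize $\mathrm{stp}(F(w)/F(Bz))$. Put $f_{n+1}=f_n\cup(w\mapsto w')$. By isolation, $f_{n+1}\cup h$ is elementary.

The odd steps are symmetric, and $\bigcup_nf_n$ is good. $\square$

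**3.3 Theorem.** *If $X\equiv^2_{t^*}Y$, then $M(X)\equiv^\lambda_tM(Y)$.*

**Proof.** One auxiliary round makes $g$ nonempty, and then $\mathrm{id}_A$ is good. Suppose $\forall$ plays $x\in t$ and $\theta<\lambda$ elements. By 3.2, $\exists$ can extend her good map to cover these elements in at most $\beta=1+\kappa\cdot\omega\cdot\theta<\lambda$ auxiliary rounds. For these rounds she climbs in $t^*$ by appending the triples $(x,\beta,\gamma)$, $\gamma<\beta$. She then answers according to the good map. $\square$

## 4. Nonisomorphism

In this chapter we prove 2.3(ii). If $X\cong Y$, then $M(X)\cong M(Y)$ by 1.5(iv), so only the converse needs proof.

Let $M$ be primary over $S(G)$. For a vertex $r$, let $N_r$ be the largest closed set which does not contain the block $a_r$. By 2.2(i) and 2.1(iii), for every edge $rs$,
$$a_r\downarrow_AN_r,\qquad a_rd_{rs}\downarrow_{Aa_s}N_r,\qquad p_{rs}\perp N_r .\tag{2}$$
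If $r$ is not an end of the edge $e$, then $p_e$ is based on $N_r$. For small $B\subseteq M$, the set $\mathrm{supp}(B)=\{r:B\not\subseteq N_r\}$ is small.

Nonorthogonality need not be transitive, and regular types need not exist. The next lemma is our substitute.

**4.1 Lemma.** *Let $q_0\not\perp q_1$ be types of finite tuples, with $q_1\perp A$. Suppose $q_0$ is based on a small $B\subseteq M$, and $M$ contains a Morley sequence $J$ of $q_0$ over $B$ of length $\kappa^+$. Then for some edge $e$, the type $p_e$ is nonorthogonal to both $q_0$ and $q_1$.*

**Proof.** Let $E_i=\{e:p_e\not\perp q_i\}$, and suppose $E_0\cap E_1=\emptyset$. By (2), the ends of the edges in $E_0$ lie in $\mathrm{supp}(B)$, so $E_0$ is small. Take a small $B'\subseteq M$ which contains $AB$ and on which all $p_e$, $e\in E_0$, are based. Conjugating $q_1$ over $\mathrm{acl}(B')$ preserves all our assumptions. So we may assume that $q_1$ is based on a small $D\subseteq M$. Then $E_1$ is small too.

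Choose a closed $U_0$ of power at most $\kappa$ which contains $B$, $D$, a Morley sequence of $q_1$ over $D$ of length $\kappa$, and the blocks $d_e$ for $e\in E_1$. Let
$$U=U_0\cup\bigcup_{e\in E_1}I_e .$$
After deleting at most $\kappa$ members, $J$ is a Morley sequence of $q_0$ over $U_0$. Since $q_0\perp p_e$ for $e\in E_1$, it is also one over $U$, by 2.2(i).

Let $J'$ be any Morley sequence of $q_1$ over $U$. Add the remaining blocks of $M$ to $U$ in order. We claim that $J'$ remains a Morley sequence of $q_1$ over the current set $C$. If the next block is some $a_r$, or a member of $I_e$ with $e\notin E_1$, then by 2.2(i) its strong type over $C$ is orthogonal to $q_1$. Otherwise it is isolated over $C$ by 2.2(ii), and 1.6 applies. In both cases it is independent from $J'$ over $C$, which proves the claim.

Thus $J'\downarrow_UJ$ for every such $J'$, contradicting 1.5(iii). $\square$

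Now assume $M(X)\cong M(Y)$, and put $G=G(X)$ and $H=G(Y)$. Applying an automorphism to $M(Y)$, we get a single model $M$ with two systems of blocks. We regard $G$ and $H$ as disjoint. The letters $r,s$ denote vertices of $G$, the letters $u,v$ denote vertices of $H$, and $A'$ is the first block of the $H$-system. So $a_u$, $d_{uv}$, $p_{uv}$ and $N_u$ refer to the $H$-system.

Let $rs$ and $uv$ be edges, with their ends listed in either order. We say that $(r,s;u,v)$ is *linked* by a small set $Z$ if
$$AA'\subseteq Z\subseteq N_r,N_s,N_u,N_v,\qquad a_ra_u\downarrow_Za_sa_v,\qquad p_{rs}\not\perp p_{uv}.$$
This notion is symmetric in $G$ and $H$, and it implies that $(s,r;v,u)$ is linked. By (2) it also implies $a_ra_s\downarrow_AZ$, and so 2.1(ii) gives
$$d_{rs}\downarrow_{Aa_ra_s}Za_ua_v .\tag{3}$$

**4.2 Lemma.** *If $(r,s;u,v)$ is linked, then $a_r\not\subseteq N_u$ and $a_u\not\subseteq N_r$.*

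**Proof.** Suppose $a_r\subseteq N_u$. Then $a_u\downarrow_{A'}Za_r$. By the definition of linking, (3) and transitivity,
$$a_u\downarrow_{A'}Za_ra_sa_vd_{rs}.$$
By 2.1(iii), $p_{uv}$ is orthogonal to the set on the right. But $p_{rs}$ is based on that set, a contradiction. The other claim is symmetric. $\square$

For each $r$ choose a small set $Y_r\supseteq Aa_r$ which is closed in the $H$-system, and which contains the block $d_{uv}$ whenever it contains the blocks $a_u$ and $a_v$ of an edge $uv$. Write $u\in Y_r$ if $a_u$ is one of its blocks. If $u\notin Y_r$, then $Y_r\subseteq N_u$. Call an edge $rs$ *separated* if $Y_r\subseteq N_s$ and $Y_s\subseteq N_r$.

**4.3 Lemma.** *Let $rs$ be separated, and let $e$ be an edge of $H$ with $p_e\not\perp p_{rs}$. Then $e=uv$, where $u\in Y_r\setminus Y_s$ and $v\in Y_s\setminus Y_r$, and $(r,s;u,v)$ is linked.*

**Proof.** The ends of $e$ are not both in $Y_r$, since otherwise $p_e$ would be based on $N_s$, contrary to (2). Similarly they are not both in $Y_s$.

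Suppose $e=uv$ with $v\notin Y_r\cup Y_s$. Interchanging $r$ and $s$ if necessary, we may assume that $u\in Y_r$ or $u\notin Y_s$. Then the closed sets $Y_ra_ua_v$ and $Y_rY_s$ intersect in $Y_r$, so $a_s\downarrow_{Y_r}a_ua_v$. As $Y_r\subseteq N_s$, we get $a_s\downarrow_AY_ra_ua_v$. By 2.1(iii),
$$d_{rs}\downarrow_{Aa_ra_s}Y_ra_ua_v .$$
Since $Y_ra_ua_s\subseteq N_v$, it follows that $a_v\downarrow_{A'}Y_ra_ua_sd_{rs}$. Now 2.1(iii) gives $p_{uv}\perp p_{rs}$, a contradiction.

So the ends of $e$ lie as claimed. By 2.2(i), the set $A\cup(Y_r\cap Y_s)$ links $(r,s;u,v)$. $\square$

**4.4 Lemma.** *Let $(r,s;u,v)$ be linked by $Z$. If $rs'$ is a separated edge and $Za_u\subseteq N_{s'}$, then $(r,s';u,v')$ is linked for some $v'$.*

**Proof.** Put $B=Za_ra_u$. We have $a_s\downarrow_AB$, so $a_sd_{rs}\downarrow_{Aa_r}B$ by (3). Since $B\subseteq N_{s'}$, also $a_{s'}d_{rs'}\downarrow_{Aa_r}B$. The tuples $a_sd_{rs}I_{rs}$ and $a_{s'}d_{rs'}I_{rs'}$ belong to an infinite indiscernible set over $Aa_r$, so they have the same strong type over $Aa_r$. By stationarity, there is an automorphism $\sigma$ over $B$ taking $(a_s,d_{rs},p_{rs})$ to $(a_{s'},d_{rs'},p_{rs'})$. We can choose it so that $a^*=\sigma(a_v)$ is independent from $M$ over $Ba_{s'}d_{rs'}$.

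The definition of linking and (3) give $a_v\downarrow_{Za_s}Bd_{rs}$. Applying $\sigma$ and transitivity, we obtain
$$a^*\downarrow_{Za_{s'}}M .$$
Next, $u\notin Y_{s'}$, since otherwise $a_u\subseteq N_r$, contrary to 4.2. So $Za_{s'}\subseteq N_u$, and therefore $a_u\downarrow_{A'}N_ua^*$.

Let $q=\sigma(p_{uv})$. By 2.1(iii), applied to the image of $(A',a_u,a_v,d_{uv},p_{uv})$ under $\sigma$, we have $q\perp N_u$. In particular $q\perp A'$. Also $q\not\perp p_{rs'}$.

Apply 4.1 in the $H$-system, with $q_0=p_{rs'}$, $J=I_{rs'}$ and $q_1=q$. We get an edge $e$ of $H$ such that $p_e$ is nonorthogonal to both types. Since $q\perp N_u$, one end of $e$ is $u$. Since $u\notin Y_{s'}$, Lemma 4.3 finishes the proof. $\square$

Define $R\subseteq G\times H$ by letting $rRu$ if some $(r,s;u,v)$ is linked. Given a map $K$ from vertices to sets of vertices, call $r$ and $s$ *free* if $r\notin K(s)$ and $s\notin K(r)$.

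**4.5 Corollary.** *There is a map $K$ on $G$ with small values such that the following hold.*

(i) *Each $R[r]$ is small.*

(ii) *If $rs$ is a free edge, then $R[r]\ne\emptyset$.*

(iii) *If $rs$ is a free edge and $rRu$, then $sRv$ for some neighbour $v$ of $u$.*

*The same is true of $R^{-1}$, with a map on $H$.*

**Proof.** By 4.2, $R[r]$ is contained in the support of $a_r$ in the $H$-system. This gives (i). For each $u\in R[r]$ choose a set $Z_{ru}$ which links some $(r,s;u,v)$. With supports taken in the $G$-system, put
$$K(r)=\mathrm{supp}(Y_r)\cup\bigcup_{u\in R[r]}\mathrm{supp}(Z_{ru}a_u).$$
Free edges are separated, and (iii) follows from 4.4. If $rs$ is free, then $A'\subseteq N_s$, so $p_{rs}\perp A'$. Now (ii) follows from 4.1 in the $H$-system, with $q_0=q_1=p_{rs}$, and 4.3. The last sentence holds by symmetry. $\square$

The rest of the proof is combinatorial. *Large* means of power $>\kappa$. We need a standard free set argument:

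$(**)$ *If $J$ is a large set of vertices, then all but fewer than $\kappa$ vertices are free with a large set of members of $J$.*

Otherwise take a set $J_0$ of $\kappa$ exceptions. Some $s\in J$ lies outside $\bigcup_{r\in J_0}K(r)$ and is free with no $r\in J_0$. Then $J_0\subseteq K(s)$, which is impossible.

**4.6 Lemma.** *There is a nonempty $W\subseteq\Gamma(X)\times\Gamma(Y)$, with small fibres in both directions, which has the following property. If $xWy$ and $x'$ is a neighbour of $x$, then $x'Wy'$ for some $y'$ equal or adjacent to $y$. The same holds for $W^{-1}$.*

**Proof.** Say that $D\subseteq G$ and $D'\subseteq H$ *meet* if $R\cap(D\times D')$ is large. By 4.5(i), this holds exactly when a large part of $D$ is related into $D'$, and exactly when a large part of $D'$ is related into $D$.

Let $(D,D^*)$ be $(P_x,Q_x)$ or $(Q_x,P_x)$. We prove two claims, which also hold with $G$ and $H$ interchanged.

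(a) *If $D$ meets $P_y$, then all but fewer than $\kappa$ members of $D^*$ are related into $Q_y$. Moreover, $D$ meets $P_y$ for fewer than $\kappa$ vertices $y$.*

The first statement follows from $(**)$ and 4.5(iii). If there were $\kappa$ such $y$, some member of the large set $D^*$ would be related into all the corresponding $Q_y$. A right vertex lies in only two sets $Q_y$, so this contradicts 4.5(i).

(b) *If $D_0\subseteq D$ is large and each of its members is related to a left vertex, then $D_0$ meets some $P_y$.*

Choose $s\in D^*$ which is free with a large set of $r\in D_0$. Whenever such an $r$ is related into $P_y$, the vertex $s$ is related into $Q_y$. So fewer than $\kappa$ vertices $y$ occur, and one of them occurs for a large set of $r$.

Let $xWy$ if $P_x$ meets $P_y$. The fibres are small by (a). Suppose $xWy$, and let $\varepsilon=xx'$ be an edge. By (a) and $(**)$, some $s\in\{\varepsilon\}\times\kappa^+$ is related to a vertex $u\in Q_y$ and is free with a large part of $P_{x'}$. The neighbours of $u$ form a set $P_y\cup P_{y'}$, with $y'$ adjacent to $y$. By 4.5(iii), $x'Wy$ or $x'Wy'$. The argument for $W^{-1}$ is the same.

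Suppose finally that $W$ is empty. Take $x$ with at least $\kappa$ neighbours. By $(**)$, 4.5(ii) and (b), a large part of $P_x$ is related to right vertices. Hence all but fewer than $\kappa$ members of $Q_x$ are related to left vertices. By (b), for each edge $\varepsilon=xx'$ the set $\{\varepsilon\}\times\kappa^+$ meets some $P_y$. Then both $Q_x$ and $Q_{x'}$ meet $P_y$, and by (a) $P_{x'}$ meets $Q_y$.

By (a), $Q_x$ meets $P_y$ for fewer than $\kappa$ vertices $y$. By (a) with the graphs interchanged, each $Q_y$ meets $P_{x'}$ for fewer than $\kappa$ vertices $x'$. So $x$ has fewer than $\kappa$ neighbours, a contradiction. $\square$

**4.7 Lemma.** *For $\nu\in X^\kappa$, the set $W[\nu]$ is a nonempty small set of sequences in $Y^\kappa$, each with the same quantifier-free type as $\nu$. For all $\sigma:\kappa\to\kappa$,*
$$W[\nu\circ\sigma]=\{\mu\circ\sigma:\mu\in W[\nu]\}.$$
*The same holds for $W^{-1}$.*

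**Proof.** We show by induction on $\gamma$ that if $xWy$, then $\rho(x)\ge\gamma$ if and only if $\rho(y)\ge\gamma$. Only the successor step needs an argument. If $\rho(x)>\gamma$, then $x$ has $\kappa$ neighbours of rank $\gamma$. Each is related to a vertex of rank $\ge\gamma$ which is equal or adjacent to $y$. Since the fibres are small and $\kappa$ is regular, $y$ has at least $\kappa$ neighbours of rank $\ge\gamma$. By (Γ1) and (Γ3), $\rho(y)>\gamma$. The converse is symmetric.

So $W$ preserves ranks. By (Γ1), the case $y'=y$ in 4.6 does not occur. Thus, if $xWy$, every walk starting at $x$ is matched by a walk starting at $y$ with the same ranks. By connectedness, every vertex lies in the domain of $W$.

By (Γ3), any walk in $\Gamma(Y)$ with the same ranks as the path (1) has the form
$$\mu,\quad(\mu,\sigma,0),\quad(\mu,\sigma,1),\quad\mu\circ\sigma .$$
The lemma follows by matching the path (1) from each of its two ends. $\square$

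The last step uses Kurepa's argument that narrow trees have cofinal branches.

**4.8 Theorem.** *If $M(X)\cong M(Y)$, then $X\cong Y$.*

**Proof.** Each pair of sequences $\nu W\mu$ defines a partial isomorphism $\nu(i)\mapsto\mu(i)$. For nonempty $D\subseteq X$ of power at most $\kappa$, let $\mathcal F(D)$ be the set of these maps with domain $D$. By 4.7, all of them arise from any one enumeration $\nu$ of $D$. So $\mathcal F(D)$ is nonempty and small. Also by 4.7, restriction maps $\mathcal F(D')$ onto $\mathcal F(D)$ when $D\subseteq D'$.

We claim that there is $D^*$ such that $\mathcal F(D)\to\mathcal F(D^*)$ is injective for all $D\supseteq D^*$. Otherwise there is an increasing chain $(D_i)_{i<\kappa}$ such that no map $\mathcal F(D_{i+1})\to\mathcal F(D_i)$ is injective. Let $D$ be its union. Since $\mathcal F(D)$ is small and $\kappa$ is regular, some $\mathcal F(D)\to\mathcal F(D_i)$ is injective. This is impossible, because $\mathcal F(D)\to\mathcal F(D_{i+1})$ is onto.

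Fix $g^*\in\mathcal F(D^*)$. Its unique extensions $g_D\in\mathcal F(D)$, for $D\supseteq D^*$, cohere. Their union $g$ is an embedding of $X$ into $Y$. Let $y\in Y$. By 4.7 for $W^{-1}$, some member of some $\mathcal F(D)$ extends $g^*$ and has $y$ in its range. This member must be $g_D$. So $g$ is onto. $\square$

## 5. Continuity

It remains to prove 2.3(iii). The point is that isolation over the whole skeleton can be secured from a bounded part of $X$.

Write $V_0\cup V_1$ as an increasing union of sets $V^\alpha$, $\alpha<\lambda$, each of power $<\lambda$. Arrange that $V^0$ contains $\kappa$ left and $\kappa$ right vertices which belong to every $G(X)$. Such vertices come from any fixed path (1). Let $S_\alpha(X)$ be the skeleton of the subgraph of $G(X)$ induced on $V^\alpha$. Each vertex mentions at most $\kappa$ elements of $X$, so $S_\alpha(X)$ is determined by fewer than $\lambda$ atomic facts about $X$.

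**5.1 Lemma.** *Put $C_\alpha=S_\alpha(X)\cup\{m_\beta:\beta<\alpha\}$, and suppose that each $m_\alpha$ is isolated over $C_\alpha$ by some $B_\alpha$. Then $(m_\alpha)_{\alpha<\lambda}$ is a construction over $S(X)$.*

**Proof.** We show by induction on $\alpha$ that $m_\alpha$ is isolated over $S(X)C_\alpha$ by $B_\alpha$. By the induction hypothesis, 2.2 applies to $S(X)C_\alpha$, and $C_\alpha$ is closed.

Add the remaining blocks of $S(X)$ to $C_\alpha$ in order. Suppose $m_\alpha$ is isolated by $B_\alpha$ over the current set $C$. Let $z$ be the next block, and let $m$ realize $\mathrm{stp}(m_\alpha/B_\alpha)$. We must show that $m\downarrow_Cz$.

If $z$ is some $a_r$, this follows from 1.6 and the choice of $V^0$. Otherwise $z$ belongs to an edge $rs$ with an end, say $s$, outside $V^\alpha$.

If $z\in I_{rs}$, then $z$ realizes $p_{rs}$ over $C$. By 2.2(i) and 2.1(iii) we have $p_{rs}\perp C_\alpha$, so $m\downarrow_Cz$.

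If $z=d_{rs}$, let $D_1$ consist of the blocks of $C$ other than the skeleton blocks involving $s$. Let $D_2$ consist of the skeleton blocks of $C$ not involving $r$, and put $D_0=D_1\cap D_2$. These sets are closed, $C_\alpha\subseteq D_1$, and $C=D_1\cup D_2$. By 2.2(i) and $m\downarrow_{B_\alpha}C$,
$$D_1m\downarrow_{D_0}D_2\qquad\text{and}\qquad a_ra_s\downarrow_AD_0 .$$
So 2.1(ii) gives $z\downarrow_{Aa_ra_s}Cm$. $\square$

**5.2 Theorem.** *There is a continuous map taking $X$ to a copy of $M(X)$ with universe $\lambda$.*

**Proof.** By the stability spectrum theorem [Sh, III §5], $T$ is $\lambda$-stable. So there are at most $\lambda$ strong types over the small subsets of a set of power at most $\lambda$. Fix a surjection $\alpha\mapsto(\beta(\alpha),\gamma(\alpha))$ from $\lambda$ onto $\lambda\times\lambda$ with $\beta(\alpha)\le\alpha$.

At stage $\alpha$, list in length $\lambda$ the strong 1-types over small subsets of $C_\alpha$. By 1.5(iv), choose $m_\alpha$ isolated over $C_\alpha$ which realizes entry $\gamma(\alpha)$ of list $\beta(\alpha)$. Make all choices by fixed choice functions, so that the first $\alpha$ stages depend only on $S_\alpha(X)$.

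The set $\{m_\alpha:\alpha<\lambda\}$ contains $S(X)$ and realizes all strong 1-types over its small subsets. So it is an $F^a_\kappa$-saturated model, and by 5.1 it is primary over $S(X)$. It has power $\lambda$, since the members of the $I_e$ are distinct. By 1.5(iv) it is isomorphic to $M(X)$.

Identify this model with $\lambda$ by listing the $m_\alpha$ without repetitions. Any set of fewer than $\lambda$ entries of this list appears before some stage $\alpha<\lambda$. The atomic facts about these entries are then determined by $S_\alpha(X)$. So the map is continuous. $\square$

Theorems 3.3, 4.8 and 5.2 give Theorem 2.3, and this completes the proof of Theorem 1.1.

**5.3 Remark.** Chapter 4 uses no hypothesis on $\lambda$. So for every $\lambda=\lambda^\kappa\ge\lambda(T)$, the map $X\mapsto M(X)$ preserves and reflects isomorphism between structures of power $\lambda$. Corollary 1.2 does not cover countable unsuperstable theories with dop at $\lambda=\omega_1$. There the $F^a_{\omega_1}$-saturated models of power $\lambda$ are saturated, so a different kind of model would be needed.
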